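\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
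\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bs}{\backslash}

\title[Deligne--Mostow theory in rank two]{Deligne--Mostow theory in rank two and a compact ball quotient of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the period maps of Deligne--Mostow theory to local systems of rank two, and obtain complex hyperbolic structures on Hurwitz spaces of rational functions. As an application, we show in Theorem \ref{theorem: main} that the moduli space of hyperelliptic curves of genus $3$ with a point of order $5$ on the theta divisor is an open subset of a compact ball quotient of dimension $4$. This quotient is a rational variety, and it is not commensurable with any Deligne--Mostow quotient.
\end{abstract}

\maketitle

\section{Introduction}

Arithmetic ball quotients exist in every dimension, but few of them have been identified with explicit moduli spaces of curves or surfaces. In dimension at least $4$, the main sources of such identifications are the following.

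\begin{examp}
\label{example: DM}
Deligne and Mostow \cite{DM86,Mos86,Mos88} studied weighted points on $\PP^1$ through the cohomology of local systems of rank one. Their list (see also \cite{Thu98}) reaches dimension $9$. It contains exactly two compact quotients of dimension at least $4$. Both are arithmetic fourfolds, with weights $\frac1{10}(2,3,3,3,3,3,3)$ and $\frac1{12}(2,2,2,2,2,7,7)$. They come from Hermitian forms over $\QQ(\zeta_5)$ and $\QQ(\zeta_{12})$.
\end{examp}

\begin{examp}
Periods of varieties with an automorphism of order $3$ or $4$ uniformize the moduli spaces of cubic surfaces and cubic threefolds \cite{ACT02,ACT11,LS07}, and of curves of genus $3$ and $4$ (see \cite{DK07}). Zheng and Zhong \cite{ZZ} treated a family of singular sextics in this way, and identified the resulting period map with one of Deligne and Mostow. A Calabi--Yau example of dimension $12$ is described in \cite{JS26}. These quotients are defined over $\QQ(\zeta_3)$ or $\QQ(\zeta_4)$, and all of them have cusps.
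\end{examp}

\begin{examp}
Couwenberg, Heckman and Looijenga \cite{CHL05} constructed ball quotients from reflection arrangements. Those of dimension at least $4$ either have cusps or are commensurable with Deligne--Mostow quotients, see \cite{Der20}.
\end{examp}

Up to commensurability, these constructions give only two compact quotients of dimension at least $4$. Our goal is to enlarge Deligne--Mostow theory, and to use the larger theory to find a third one.

Deligne and Mostow integrate products of powers of linear forms. We insert in the integrand a solution of the Gauss hypergeometric equation, composed with a rational function $\varphi$. The resulting local system has rank two, and it carries a Hermitian form of signature $(1,1)$ in place of a unitary structure. We let $\varphi$ vary in a Hurwitz space $\calH$, with prescribed ramification over $0$, $1$, $\infty$. The Deligne--Mostow condition that the weights add up to $2$ is replaced by the two linear equations \eqref{equation: weights}. Under these equations we prove that the periods define a local isomorphism from $\calH$ to a complex ball (Theorem \ref{theorem: local}).

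We then consider the hypergeometric equation of the triangle group $(2,5,6)$, and binary forms of degrees $5$, $2$, $1$, $8$ satisfying
\begin{equation*}
A^2-B^5=\ell^2c .
\end{equation*}
The curve $y^2=c$ is hyperelliptic of genus $3$, and this identity amounts to a point of order $5$ on its theta divisor. Let $\calM$ be the moduli space of such pairs. Our main Theorem \ref{theorem: main} says that the period map
\begin{equation*}
\Prd\colon\calM\to\Gamma\bs\BB^4
\end{equation*}
is an open embedding, where the monodromy group $\Gamma$ is a cocompact lattice generated by complex reflections of order $3$. The quotient is birational to $\PP(2,2,3,4,5)$. The lattice comes from a Hermitian form over $\QQ(\sqrt5,\sqrt{-3})$, and is therefore not commensurable with any Deligne--Mostow lattice (Proposition \ref{proposition: class}). It is arithmetic, so we do not address the existence of non-arithmetic lattices in dimension $4$.

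\begin{rmk}
Doran \cite{Dor04} pulled back Deligne--Mostow local systems of rank one along rational functions, and found Hurwitz spaces which are subball quotients of Deligne--Mostow quotients. Families of parabolic cohomology groups in arbitrary rank were studied by Dettweiler and Wewers \cite{DW06}, and the Hodge theory that we need is due to Zucker \cite{Zuc79}. Our description of $\calM$ is the analogue of the description of $3$-torsion in genus $2$ by $A^2-B^3$, see Elkies \cite{Elk99}. In \S\ref{section: boundary} we determine a Jacobian by comparing its weight with that of a discriminant. This device is classical for reflection groups and modular forms.
\end{rmk}

\noindent\textbf{Structure of the paper}: In \S\ref{section: hurwitz} we introduce the Hurwitz spaces and the local systems. In \S\ref{section: period} we compute the Hodge structures and prove Theorem \ref{theorem: local}. In \S\ref{section: curves} we give equations for $\calM$ and study their degenerations. In \S\ref{section: arithmetic} we show that the monodromy lies in a cocompact arithmetic group. In \S\ref{section: boundary} we study the period map along the boundary divisors, and in \S\ref{section: main} we prove the main theorem. Finally, in \S\ref{section: class} we describe the commensurability class of $\Gamma$.

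\smallskip
\noindent\textbf{Notation and Conventions:}\\
1. $\zeta_n=\exp(2\pi\sqrt{-1}/n)$.\\
2. $\BB(H)$: the ball of positive lines in a Hermitian space $H$ of signature $(1,n)$. We also write $\BB^n$.\\
3. Binary forms are written as polynomials in an affine coordinate $t$. Roots at $\infty$ are counted, and the zero form has infinite order at every point.\\
4. $f\asymp g$: the ratio $f/g$ lies between two positive constants.

\section{Hypergeometric Functions and Hurwitz Spaces}
\label{section: hurwitz}
In this section we attach to certain rational functions a local system of rank two, together with a differential form with values in it.

\subsection{The Hypergeometric Function}
Fix positive rational numbers $\theta_1,\theta_2,\theta_3$ such that
\[
\kappa=\tfrac12(1-\theta_1-\theta_2-\theta_3)>0 .
\]
Let $y_1,y_2$ be independent solutions of the Gauss equation with exponents $(0,\theta_1)$, $(0,\theta_2)$, $(\kappa,\kappa+\theta_3)$ at $0$, $1$, $\infty$. On the plane $F_1+F_2+F_3=0$ in $\CC^3$, minus the three lines $F_i=0$, define
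\[
\Psi(F_1,F_2,F_3)=F_3^{-\kappa}\,(y_1,y_2)(-F_1/F_3).
\]
This multivalued function has values in $\CC^2$ and is homogeneous of degree $-\kappa$. By the theorem of Schwarz, $y_1/y_2$ maps the upper half-plane conformally onto a hyperbolic triangle with angles $\pi\theta_i$ (see \cite{Yos87}). We use this in the following form.

\begin{enumerate}[(H1)]
\item The monodromy of $\Psi$ is irreducible and preserves a Hermitian form $\langle\ ,\ \rangle$ of signature $(1,1)$, for which $\langle\Psi,\Psi\rangle>0$. The map $[y_1:y_2]$ is a local isomorphism outside $0$, $1$, $\infty$.
\item Near a nonzero point of the line $F_i=0$ we have $\Psi=f_0e_0+F_i^{\theta_i}f_1e_1$. Here $f_0,f_1$ are holomorphic units, and $e_0,e_1$ are orthogonal constant vectors, with $e_0$ positive and $e_1$ negative.
\end{enumerate}
By (H2) and homogeneity,
\begin{equation}
\label{equation: norm of Psi}
\langle\Psi,\Psi\rangle\asymp(|F_1|+|F_2|)^{-2\kappa}.
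\end{equation}

\subsection{Hurwitz Spaces}
Fix three partitions of an integer $m\ge1$, with $N$ parts in total. Consider rational functions $\varphi$ of degree $m$ whose fibers over $0$, $1$, $\infty$ have these multiplicities $e_p$. We write $\varphi=-F_1/F_3$, where $F_1,F_2,F_3$ are coprime binary forms of degree $m$ with sum zero. The deformations of $\varphi$ are governed by the line bundle $\varphi^*T_{\PP^1}(-\sum(e_p-1)p)$. It contains $T_{\PP^1}$ and has degree $N-m$. Hence these functions, if there are any, form a smooth variety whose quotient by $\PGL_2$ has dimension
\begin{equation}
\label{equation: count}
N-m-2 .
\end{equation}

The \emph{weight} of a part $e$ of the $i$-th partition is $w=e\theta_i$. We assume that all weights are at most $1$. A part is \emph{regular} if $w=1$, and \emph{special} otherwise. We use the same words for the corresponding roots of the $F_i$.

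\begin{defn}
A \emph{datum} consists of the $\theta_i$, the three partitions, a sign for each special part, and $s\ge0$ rational numbers $\mu_1,\dots,\mu_s\in(0,1)$, such that
\begin{equation}
\label{equation: weights}
m\kappa+\sum\nolimits_+w+\sum_j\mu_j=2,\qquad
m\kappa+\sum\nolimits_-w+\sum_j(1-\mu_j)=1 .
\end{equation}
Here $\sum_\pm$ runs over the special parts with sign $\pm$.
\end{defn}

Let $\widetilde\calH$ be the space of functions $\varphi$ as above, with the signs attached to their special roots, together with distinct points $q_1,\dots,q_s$ which are not special roots. We assume that it is not empty, and call the orbifold $\calH=\PGL_2\bs\widetilde\calH$ the Hurwitz space of the datum.

Let $r$ be the number of special parts. The sum of all weights is $m-2m\kappa$. Adding the two equations \eqref{equation: weights} therefore gives $m-(N-r)+s=3$. By \eqref{equation: count}, the dimension of $\calH$ is
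\[
n=r+2s-5 .
\]

\subsection{The Local System}
Fix a point of $\widetilde\calH$, and let $S$ consist of the special roots and the $q_j$. Choose $t$ such that $\infty\notin S$, and put
\begin{equation}
\label{equation: omega}
\omega=\Psi(F_1,F_2,F_3)\,\prod\nolimits_+(t-p)^{-w}\,\prod_j(t-q_j)^{-\mu_j}\,dt .
\end{equation}
The first product runs over the positive special roots $p$. By (H2), the branches of $\omega$ are holomorphic and nonzero at the regular roots outside $S$. The same holds at $\infty$, by the first equation of \eqref{equation: weights}. So the monodromy of $\omega$ defines a local system $\VV$ of rank two on $U=\PP^1-S$. It has a flat Hermitian form of signature $(1,1)$, and $\omega$ is a $1$-form with values in $\VV$.

We extend $\VV\otimes\calO_U$ to a vector bundle $\calE$ on $\PP^1$. In a local coordinate $z$, we take as frames
\begin{equation}
\label{equation: frames}
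(z^{-w}e_0,\ e_1),\qquad (e_0,\ z^{w}e_1),\qquad (z^{-\mu_j}e_0,\ z^{-\mu_j}e_1)
\end{equation}
at a positive root, at a negative root and at $q_j$, respectively. In the last case $e_0,e_1$ is any basis. Then $\omega$ is a nowhere vanishing section of $\calE\otimes\Omega^1_{\PP^1}$. Contraction with $\omega$ identifies $T_{\PP^1}$ with a subbundle $\calL\subset\calE$.

\begin{lem}
\label{lemma: sections}
A global section of $\calE$ whose values at $q_1,\dots,q_s$ lie in $\calL$ is a section of $\calL$.
\end{lem}
\begin{proof}
The multivalued function
\[
\delta=\prod\nolimits_+(t-p)^{-w}\,\prod\nolimits_-(t-p)^{w}\,\prod_j(t-q_j)^{-2\mu_j}
\]
generates $\det\calE$ over $\CC$. Subtracting the equations \eqref{equation: weights}, we see that it vanishes to order $s+1$ at $\infty$. Since $\deg\calL=2$, we get $\deg(\calE/\calL)=s-1$. A section of this line bundle with $s$ zeros vanishes.
\end{proof}

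\section{Hodge Structures and the Period Map}
\label{section: period}
In this section we show that every datum gives a complex hyperbolic structure on its Hurwitz space.

Let $j\colon U\to\PP^1$ be the inclusion and put $H=H^1(\PP^1,j_*\VV)$. This is a subspace of $H^1(U,\VV)$. The cup product and $\langle\ ,\ \rangle$ define a Hermitian form $h$ on it.

We use the following theorem of Zucker \cite[Theorem 7.12]{Zuc79}. For a polarized variation of Hodge structure of weight $k$ on $U$ with quasi-unipotent local monodromy, the group $H^1(\PP^1,j_*\VV)$ is represented by square integrable harmonic forms. Their decomposition into types is a Hodge structure of weight $k+1$, polarized by the cup product. In particular $H^{k+1,0}$ consists of the square integrable holomorphic $1$-forms with values in $\VV^{k,0}$. For a complex variation one applies the theorem to $\VV\oplus\overline\VV$.

\begin{prop}
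\label{proposition: signature}
The form $h$ has signature $(1,n)$. The class of $\omega$ lies in $H$ and is positive.
\end{prop}
\begin{proof}
A flat section of $\VV$ extends to a section of $\calE$, and it is zero if $s>0$. By Lemma \ref{lemma: sections} it lies in $\calL$. But $\calL$ is not flat, by (H1). So $H^0(\PP^1,j_*\VV)=0$, and $H^2$ vanishes by duality. The local invariants have dimension $1$ at a special root and $0$ at $q_j$. The Euler characteristic gives $\dim H=r+2s-4=n+1$.

The positive line $\calL$ and its orthogonal complement make $\VV$ a polarized complex variation of weight one. Thus $h$ is positive on $H^{2,0}\oplus H^{0,2}$ and negative on $H^{1,1}$. By \eqref{equation: norm of Psi}, the density of $\omega$ is comparable to
\[
(|F_1|+|F_2|)^{-2\kappa}\prod\nolimits_+|t-p|^{-2w}\prod_j|t-q_j|^{-2\mu_j}.
\]
This is integrable, because all $w$ and $\mu_j$ are less than $1$. If $g$ is holomorphic on $U$ and $g\omega$ is square integrable, then $g$ has no singularities. Hence $H^{2,0}=\CC\omega$.

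The space $H^{0,2}$ is conjugate to the space $H^{2,0}$ of $\VV^\vee=\VV\otimes(\det\VV)^{-1}$. The elements of the latter have the form $g\delta^{-1}\omega$. Put $g_1=g\prod(t-q_j)$. The density of such a form is comparable to
\[
|g_1|^2(|F_1|+|F_2|)^{-2\kappa}\prod\nolimits_-|t-p|^{-2w}\prod_j|t-q_j|^{-2(1-\mu_j)}.
\]
Local integrability forces $g_1$ to be entire. By the second equation of \eqref{equation: weights}, the density is comparable to $|g_1|^2|t|^{-2}$ near $\infty$. Hence $g_1=0$, and $H^{0,2}=0$.
\end{proof}

The balls $\BB(H)$ form a flat bundle over $\calH$. The line $\CC[\omega]$ therefore defines a multivalued holomorphic map $\calH\to\BB^n$, which we call the period map.

\begin{thm}
\label{theorem: local}
For every datum, the period map $\calH\to\BB^n$ is a local isomorphism in orbifold charts.
\end{thm}
\begin{proof}
The dimensions agree. So it suffices to show that a tangent vector to $\widetilde\calH$ in the kernel of the differential is tangent to the $\PGL_2$-orbit. Denote the derivative along this vector by a dot. Then
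\[
\dot\omega-k\omega=d\sigma
\]
for a constant $k$ and a holomorphic section $\sigma$ of $\VV\otimes\calO_U$.

Near a positive root $p$ we have $\omega=(g_0\,(t-p)^{-w}e_0+g_1e_1)\,dt$. Here $g_0$, $g_1$, $p$ depend holomorphically on the parameters, and $e_0,e_1$ are constant. We differentiate in the parameters and integrate in $z=t-p$. This gives
\[
\sigma\in z^{-w}\calO e_0+\calO e_1,
\]
because the constant of integration must be invariant under the local monodromy. In the same way $\sigma\in\calO e_0+z^w\calO e_1$ at a negative root. Near $q_j$ we have $\omega=(t-q_j)^{-\mu_j}g\,dt$ with $g$ holomorphic and vector valued, and we find
\[
\sigma=z^{-\mu_j}\bigl(-\dot q_j\,g(q_j)+O(z)\bigr).
\]
Thus $\sigma$ is a global section of $\calE$ whose value at each $q_j$ lies in $\calL$.

By Lemma \ref{lemma: sections}, $\sigma$ is the contraction of $\omega$ with a vector field on $\PP^1$. So $d\sigma$ is the Lie derivative of $\omega$ along this field. After adding a vector tangent to the orbit, we may assume that $\dot\omega=k\omega$. Then the derivative of $[y_1:y_2]\circ\varphi$ vanishes, and (H1) gives $\dot\varphi=0$. Comparing the orders of the two sides at $q_j$ gives $\dot q_j=0$.
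\end{proof}

\section{Hyperelliptic Curves with a Point of Order Five}
\label{section: curves}
In this section we relate the moduli space $\calM$ to a Hurwitz space. We then introduce a class of degenerations on which the norm of $\omega$ stays bounded.

\subsection{Equations}
Let $C$ be a smooth hyperelliptic curve of genus $3$, with hyperelliptic class $g^1_2$. Its theta divisor is
\[
\Theta=\{[D]-g^1_2\mid D\ge0,\ \deg D=2\}\subset\mathrm{Pic}^0(C).
\]
Let $\calM$ be the reduced coarse moduli space of pairs $(C,\eta)$, where $\eta\in\Theta$ has order $5$.

Let $W\cong\CC^7$ be the space with coordinates $u,b_1,b_2,a_2,a_3,a_4,a_5$. A point of $W$ defines the binary forms
\begin{equation}
\label{equation: AB}
A=u^5+\tfrac52u^3b_1t+a_2t^2+a_3t^3+a_4t^4+a_5t^5,\qquad B=u^2+b_1t+b_2t^2,
\end{equation}
and a binary octic $c$ by
\[
F=A^2-B^5=t^2c .
\]
Every pair $(A,B)$ with $t^2\mid A^2-B^5$ and $B(0)\ne0$ arises in this way, with $u=A(0)/B(0)^2$. A connected group $G$ of dimension $3$ acts on $W$. It is generated by the scalings
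\[
(u,A,B)\mapsto(\lambda u,\lambda^5A,\lambda^2B)
\]
and by the substitutions $t\mapsto\alpha t/(1+\beta t)$ in the binary forms. The stabilizer of a point is finite whenever $A^2/B^5$ is not constant.

Let $W^{sm}\subset W$ be the open set where $A,B$ are coprime and $c$ is squarefree.

\begin{prop}
\label{proposition: moduli}
We have $\calM\cong G\bs W^{sm}$. In particular, $\calM$ is irreducible and birational to $\PP(2,2,3,4,5)$.
\end{prop}
\begin{proof}
Take a point of $W^{sm}$ and let $C$ be the curve $y^2=c$. The sections $A\pm ty$ of $5g^1_2$ have no common zero, and their product is $B^5$. So $A-ty$ has divisor $5D$, where $D$ has degree $2$ and is not a fiber. Then $\eta=[D]-g^1_2$ has order $5$.

Conversely, let $\eta=[D]-g^1_2$ have order $5$. The divisor $D$ is unique, and $5D$ is cut out by a section $A-\ell y$ with $\ell$ linear. We have $\ell\ne0$, since otherwise $\eta=-\eta$. Taking norms gives $A^2-\ell^2c=B^5$ for a quadratic form $B$. At a Weierstrass point $A$ has even order and $\ell y$ has order $1$ or $3$, so $D$ contains no Weierstrass point. Over a common root of $A$ and $B$, the section would vanish at every point of the fiber, which is now impossible. After moving the root of $\ell$ to $0$, we obtain a point of $W^{sm}$, unique up to $G$. Both constructions work in families over a reduced base, because $\mathrm{Sym}^2C\to\Theta$ is an isomorphism away from the origin.

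Finally, $u\ne0$ on $W^{sm}$, and we can normalize $u=1$, $b_1=0$. The remaining group $t\mapsto\alpha t$ acts on $b_2,a_2,a_3,a_4,a_5$ with weights $2,2,3,4,5$.
\end{proof}

From now on we use the datum with
\[
(\theta_1,\theta_2,\theta_3)=(\tfrac12,\tfrac15,\tfrac16),\qquad m=10,\qquad s=0,
\]
and partitions $(2^5)$, $(5^2)$, $(2,1^8)$. The first two partitions are regular. In the third, the part $2$ is negative and the parts $1$ are positive. We have $\kappa=\frac1{15}$, and the equations \eqref{equation: weights} read $\frac23+\frac86=2$ and $\frac23+\frac26=1$. Thus $r=9$ and $n=4$.

Let $W^\circ\subset W^{sm}$ be the open set where $A$, $B$ and $tc$ are squarefree. Then $\calH=G\bs W^\circ$, and we may take
\begin{equation}
\label{equation: our omega}
\omega=\Psi(A^2,-B^5,-t^2c)\,c^{-1/6}\,dt .
\end{equation}
This formula defines $\VV$ on the whole family over $W^\circ$. So the spaces $H$ form a local system on $W^\circ$. We fix a base point, and regard $P=[\omega]$ as a multivalued holomorphic map from $W^\circ$ to $H\cong\CC^5$. The line $\CC P$ is locally constant along $G$-orbits.

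\subsection{Stable Points}
For $p\in\PP^1$ put
\[
\nu_p=\min(2\ord_pA,\ 5\ord_pB),\qquad k_p=\ord_pc .
\]

\begin{defn}
A point of $W$ is \emph{stable} if $\nu_0\le5$ and $\nu_p\le4$ for all $p\neq0$. We denote the open set of stable points by $W^s$.
\end{defn}

\begin{lem}
\label{lemma: weights}
At a stable point we have $k_p/6+\nu_p/15<1$ for all $p$.
\end{lem}
\begin{proof}
If $F=0$, then $A$ and $B$ are powers of one linear form, and the point is not stable. So $F\ne0$.

Suppose that $\nu_p>0$. Then $\nu_p\in\{2,4,5\}$, so $A^2$ and $B^5$ have different orders at $p$, and $\ord_pF=\nu_p$. Our quantity is at most $\frac46+\frac4{15}$ if $p\ne0$, and at most $\frac36+\frac5{15}$ if $p=0$.

Suppose that $\nu_p=0$ and $F(p)=0$. Then $A(p)B(p)\ne0$. Using $G$, we may assume that $p\ne\infty$. The polynomial $R=2A'B-5AB'$ has degree at most $5$, and $R(0)=0$ by \eqref{equation: AB}. The identity $F'B-5FB'=AR$ shows that $\ord_pF=\ord_pR+1$. In particular $R\ne0$. Hence $k_p\le5$ if $p\ne0$, and $k_p\le4$ if $p=0$.
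\end{proof}

\begin{prop}
\label{proposition: bounded}
Near every point of $W^s$, the function $h(P,P)$ on $W^\circ$ lies between two positive constants.
\end{prop}
\begin{proof}
By \eqref{equation: norm of Psi} and \eqref{equation: our omega},
\[
h(P,P)\asymp\int_\CC|c|^{-1/3}\,(|A|^2+|B|^5)^{-2/15}\,|dt|^2 .
\]
The lower bound is clear. For the upper bound, fix a stable point and a small disc around $p\in\PP^1$, with coordinate $z$. Let $Q$ be whichever of $A^2$, $B^5$ has order $\nu_p$ at $p$. For nearby parameters, the integrand on the disc is at most a constant times
\[
|c|^{-1/3}|Q|^{-2/15}\asymp\prod|z-z_i|^{-2\epsilon_i}.
\]
Here the $z_i$ are the nearby roots of $c$ and $Q$, and $\epsilon=\sum\epsilon_i=k_p/6+\nu_p/15<1$. If $\epsilon>0$, the product is at most $\sum|z-z_i|^{-2\epsilon}$, whose integral is bounded independently of the $z_i$.
\end{proof}

Let $\KK$ be the field of complex Puiseux series, with its absolute value.

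\begin{prop}
\label{proposition: stable reduction}
Every point of $W^\circ(\KK)$ is $G(\KK)$-equivalent to a point with integral coordinates whose reduction is stable.
\end{prop}
\begin{proof}
We scale so that $u=1$, and use the coordinate $1/t$. Then $A$ and $B$ are coprime monic polynomials, the marked point is at infinity, and $G$ contains all affine substitutions. For a closed disc $\DD\subset\KK$ of radius $\varrho>0$ put
\[
M(\DD)=\varrho^{-5}\max(|A|_\DD^2,\ |B|_\DD^5),
\]
where $|\cdot|_\DD$ is the supremum norm. We have $M(\DD)\ge\varrho^5$ because $A$ is monic. We have $M(\DD)\ge\mathrm{const}\cdot\varrho^{-5}$ because $A$ and $B$ are coprime.

If $\DD$ contains no root of $AB$, then $M$ decreases when we enlarge $\DD$ until it contains one. On the discs centered at one of the seven roots, $\log M$ is a piecewise linear function of $\log\varrho$, with finitely many breaks, all at radii in $|\KK^\times|$. So $M$ attains its minimum, and we can choose a minimizing disc of smallest radius. Using $G(\KK)$, we arrange that this is the unit disc and that $\max(|A|^2_\DD,|B|^5_\DD)=1$. Then $A$ and $B$ are integral. So is $u$, since $u^2$ is a coefficient of $B$.

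Let $\nu_p$ refer to the reduction, and let $\varrho<1$ be close to $1$. Shrinking $\DD$ to radius $\varrho$ inside a residue class $p$ multiplies $M$ by $\varrho^{\nu_p-5}$. By the choice of $\DD$ this factor is greater than $1$, so $\nu_p\le4$. Enlarging $\DD$ to radius $1/\varrho$ multiplies $M$ by $\varrho^{\nu-5}$, where $\nu$ is the value at the marked point. This factor is at least $1$, so $\nu\le5$.
\end{proof}

\section{Arithmeticity}
\label{section: arithmetic}
In this section we show that the monodromy of $H$ lies in a cocompact arithmetic group, and we extend the period map to $W^s$. Put $K=\QQ(\sqrt5,\sqrt{-3})$. Let $\tau$ be the automorphism of $K$ which fixes $\zeta_6$ and changes the sign of $\sqrt5$.

\begin{lem}
\label{lemma: integral}
The Hermitian local system $\VV$ is defined over $\calO_K$, and $\VV^\tau$ is unitary.
\end{lem}
\begin{proof}
The factor $c^{-1/6}$ contributes only sixth roots of unity. So it suffices to consider the function $\Psi(x^2,-y^5,y^5-x^2)$. By (H2) it is branched only along the curve $x^2=y^5$. Its monodromy is irreducible by (H1), because $x^2/y^5$ has connected fibers.

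The fundamental group of the complement of this curve is generated by two meridians, subject to the braid relation of length $5$. By (H2) they act by complex reflections $R_1,R_2$ with multiplier $\zeta=\zeta_6$ in negative vectors $v_1,v_2$. These vectors form a basis. We normalize them so that $\langle v_i,v_i\rangle=-1$ and $\gamma=\langle v_1,v_2\rangle\ge0$. The signature gives $\gamma>1$, and
\[
R_i(v)=v-(\zeta-1)\langle v,v_i\rangle v_i,\qquad \operatorname{tr}(R_1R_2)=\zeta(2-\gamma^2).
\]

The element $Q=R_1R_2R_1R_2R_1$ conjugates $R_1$ to $R_2$, so it is not a scalar. Its square $(R_1R_2)^5$ is central, hence scalar. Therefore $(R_1R_2)^5=-\det Q=-\zeta^5$. By irreducibility $R_1R_2$ is not a scalar. So its eigenvalues are $\zeta\xi^{\pm1}$, where $\xi^5=-1$ and $\xi\ne-1$. Thus $2-\gamma^2=(1\pm\sqrt5)/2$. Since $\gamma>1$, we get $\gamma=(1+\sqrt5)/2$.

It follows that $R_1,R_2$ preserve $\calO_Kv_1\oplus\calO_Kv_2$. Since $|\tau(\gamma)|<1$, the conjugate form is definite.
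\end{proof}

Hence $H$ contains a monodromy invariant $\calO_K$-lattice $\Lambda$ of rank $5$. After multiplication by a positive real number, $h$ takes values in $K$ on $\Lambda$. Let $\Gamma_0\subset\PU(1,4)$ be the image of the unitary group of $\Lambda$.

\begin{prop}
\label{proposition: cocompact}
The form $h^\tau$ is definite. Hence $\Gamma_0$ is a cocompact arithmetic lattice, and the unitary group of $\Lambda$ has no nontrivial unipotent elements.
\end{prop}
\begin{proof}
The conjugate of $H$ is $H^1(\PP^1,j_*\VV^\tau)$. Since $\VV^\tau$ is unitary, this space has a decomposition $H^{1,0}\oplus H^{0,1}$, and $h^\tau$ is definite on each summand.

The local monodromies of $\VV^\tau$ and $\VV$ have the same eigenvalues. Extend $\VV^\tau\otimes\calO_U$ to a bundle $\calE'$ by the frames $(z^{-1/6}e_0,e_1)$ at the roots of $c$ and $(e_0,z^{-2/3}e_1)$ at $0$, where the $e_i$ are now the eigenvectors for $\VV^\tau$. Then $H^{1,0}=H^0(\calE'\otimes\Omega^1_{\PP^1})$. We have $\deg\calE'=\frac86+\frac23=2$, so $\chi(\calE'\otimes\Omega^1_{\PP^1})=0$.

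A global section of the dual of $\calE'$ is a bounded holomorphic section of a unitary flat bundle on $U$. By the maximum principle it is flat. It is then zero, since $\VV$ has no invariants. By Serre duality $H^1(\calE'\otimes\Omega^1_{\PP^1})=0$, and hence $H^{1,0}=0$.

So $h^\tau$ is definite. In particular $h$ is anisotropic over $K$, and cocompactness follows from \cite{BHC62}.
\end{proof}

Put $Z=\Gamma_0\bs\BB(H)$. This is a projective variety with quotient singularities. The period map $W^\circ\to Z$ is algebraic by Borel's theorem \cite{Bor72}.

\begin{prop}
\label{proposition: extension}
The period map extends to a morphism $W^s\to Z$.
\end{prop}
\begin{proof}
Choose a proper birational morphism $Y\to W^s$, with $Y$ smooth and isomorphic to $W^s$ over $W^\circ$, such that the period map extends to $f\colon Y\to Z$. For suitable $k>0$, the $k$-th power of the tautological line bundle on $\BB(H)$ descends to an ample line bundle $L$ on $Z$. The form $h$ gives it a continuous metric.

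Over $W^\circ$, the section $P^{\otimes k}$ trivializes $f^*L$. By Proposition \ref{proposition: bounded} it extends to a nowhere vanishing holomorphic section over $Y$. Since $L$ is ample, $f$ is constant on the fibers of $Y\to W^s$, which are compact and connected. So $f$ descends to $W^s$.
\end{proof}

\section{The Period Map along the Boundary}
\label{section: boundary}
In this section we determine the local monodromy and the ramification of the period map along each divisor in $W-W^\circ$.

\subsection{Boundary Divisors}
We call a root $p$ of $F$ \emph{ordinary} if $\nu_p=0$ and $k_p\le1$.

\begin{lem}
\label{lemma: divisors}
At a general point of a prime divisor in $W-W^\circ$, either all roots of $F$ are ordinary, or there is exactly one exception $p$, of one of the following types:
\begin{enumerate}[\upshape(I)]
\item $p\ne0$, $\nu_p=0$ and $k_p=2$;
\item $p\ne0$ is a simple root of both $A$ and $B$, so that $\nu_p=k_p=2$;
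\item $p=0$, $\nu_p=4$ and $k_p=2$. This happens for the divisor $u=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The locus where $A$ and $B$ have a common root consists of two prime divisors. One is $u=0$. The other is the closure of the locus with a common root $p\ne0$, which is irreducible because the conditions $A(p)=B(p)=0$ are affine linear in $b_2,a_2,\dots,a_5$. Their general points have exactly one common root, of type (III) and (II) respectively.

Each divisor in question is $G$-invariant, so it has $3$ moduli. Its general point is determined, up to scaling and finitely many choices, by $\varphi=A^2/F$. Let $N'$ be the number of distinct roots of $F$ with $\nu_p=0$. We apply \eqref{equation: count}.

If $A,B$ are coprime, then $m=10$ and $N\le7+N'$, so $N'\ge8$. Thus $c$ is squarefree, or $c(0)\ne0$ and $c$ has one double root and six simple roots. In case (II) we have $m=8$ and $N\le6+N'$, so $N'\ge7$. In case (III) we have $m=6$ and $N\le5+N'$, so $N'\ge6$. In both cases all the other roots are ordinary.
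\end{proof}

Let $\Delta$ be a reduced equation of the union of the divisors of type (I).

\begin{lem}
\label{lemma: local}
\begin{enumerate}[\upshape(1)]
\item Near a point of $W^{sm}$, and near a general point of the divisor of type \textup{(II)}, the local monodromy of $H$ is trivial and $P$ extends holomorphically.
\item Near a general point of a divisor of type \textup{(I)}, there are linear coordinates on $H$ in which $P=(P_0,P_1,P_2,P_3,\Delta^{1/3}P_4)$ with all $P_i$ holomorphic. The local monodromy is a complex reflection of order $3$.
\item The local monodromy around $u=0$ is trivial on a quotient of $H$ of dimension at least $4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x$ be the point in question. Choose small disjoint open discs $D_p$ around the roots of $F$ at $x$, and let $U'$ be the complement of their union. Formula \eqref{equation: our omega} makes sense on $U'$ for all parameters near $x$. So the groups $H^1(U',\VV)$ form a constant local system near $x$, and the class of $\omega|_{U'}$ is holomorphic there. For nearby points of $W^\circ$ we have an exact sequence
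\[
\bigoplus_pH^1_c(D_p,j_*\VV)\to H\to H^1(U',\VV).
\]
Suppose that $D_p$ contains $n_p$ singular points of $\VV$, and put $i_p=\dim H^0(D_p,j_*\VV)$. By duality and the Euler characteristic,
\[
\dim H^1_c(D_p,j_*\VV)=n_p+i_p-2 .
\]

If $\nu_p=0$, then by (H2) the local system splits over $D_p$, and
\begin{equation}
\label{equation: split}
\omega=\bigl(g_0\,c^{-1/6}e_0+g_1\,t^{1/3}e_1\bigr)\,dt
\end{equation}
with units $g_0,g_1$. (We may assume that $p\neq\infty$.) So $(n_p,i_p)$ is $(1,1)$ or $(2,0)$ at an ordinary root, and it is $(2,1)$ in case (I).

In cases (II) and (III) we compute the monodromy along $\partial D_p$ at $x$ itself. By (H2) and homogeneity, its exponents are $-k_p/6-\nu_p/15$ and $-k_p/6-4\nu_p/15$ modulo integers. These are not integers, so $i_p=0$. We have $n_p=2$ in case (II) and $n_p=3$ in case (III).

Thus $H\to H^1(U',\VV)$ is injective in the situation of (1), and its kernel has dimension at most $1$ in cases (I) and (III). This proves (1) and (3).

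In case (I), write $c=\text{unit}\cdot((t-p)^2-\epsilon)$ on $D_p$, with $p$ and $\epsilon$ holomorphic in the parameters. Since $\partial c/\partial a_2=2A$ does not vanish at $p$, the function $\epsilon$ is a reduced local equation of the divisor. Integration of the $e_0$-component between the two roots is a linear form on $H$. By \eqref{equation: split}, its value on $P$ is $\epsilon^{1/3}$ times a unit. This form is an eigenvector of the local monodromy with eigenvalue $\zeta_3$. Together with four linear forms coming from $H^1(U',\VV)$, it gives the required coordinates.
\end{proof}

\subsection{The Jacobian}
In linear coordinates on $H$, consider the multivalued form
\[
\Phi=\sum_{i=0}^4(-1)^iP_i\,dP_0\wedge\dots\wedge\widehat{dP_i}\wedge\dots\wedge dP_4
\]
on $W^\circ$. It is nonzero exactly where the period map is a submersion. Let $\Omega$ be the contraction of the standard volume form on $W$ with the vector fields given by the parameters $\lambda$, $\alpha$, $\beta$ of $G$. It is nonzero wherever the stabilizer is finite. Both $4$-forms are annihilated by the tangent spaces to the orbits. Hence $\Phi=J\Omega$ for a multivalued function $J$. The monodromy of $J$ is the determinant of that of $H$, and $J\ne0$ by Theorem \ref{theorem: local}.

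\begin{prop}
\label{proposition: jacobian}
Up to a nonzero constant, $J=\Delta^{-2/3}$.
\end{prop}
\begin{proof}
We use the weights for the two scalings $\lambda$ and $\alpha$ in $G$. Write $c=\sum c_it^i$ and $\Res=\Res(A,B)$.
\[
\begin{array}{c|cccccccccc}
 &u&b_i&a_i&c_i&\disc c&\Res&P&\Phi&\Omega&J\\ \hline
\lambda&1&2&5&10&140&20&-7/3&-35/3&25&-110/3\\
\alpha&0&i&i&i+2&84&10&-4/3&-20/3&16&-68/3
\end{array}
\]
The weights of $P$ follow from \eqref{equation: our omega}. The discriminant of an octic has degree $14$ and is isobaric of weight $56$. The volume form has $\alpha$-weight $17$, and the vector field $2u^2\partial/\partial b_1+\cdots$ of $\beta$ has $\alpha$-weight $-1$. The polynomial $\Delta$ is homogeneous for both scalings. Let $d$ be its $\alpha$-weight.

\textbf{Step 1:} We have $d\le34$.

Near a general point of type (II), let $t_0$ be the root of $A$ and $t_\pm$ the two roots of $c$ near $p$. Then $|B(t_0)|\asymp|\Res|$. The equation $A(t_\pm)^2=B(t_\pm)^5$ gives $t_\pm-t_0=O(|\Res|^{5/2})$. So $\disc c=O(|\Res|^5)$. Therefore $\disc c/\Res^5$ is regular on $\{u\ne0\}$. It is divisible by $\Delta$ and has $\alpha$-weight $34$.

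\textbf{Step 2:} The function $J\Delta^{2/3}$ is constant on $\{u=1\}$, and $d=34$.

By Lemmas \ref{lemma: divisors} and \ref{lemma: local}, this function extends holomorphically across a general point of every divisor in $\{u=1\}\cong\CC^6$. The complement of a subset of codimension $2$ is simply connected, so by Hartogs' theorem the function is entire. It is nonzero and has $\alpha$-weight $(2d-68)/3\le0$. All six coordinates have positive $\alpha$-weight. The claim follows.

\textbf{Step 3:} The $\lambda$-weight of $\Delta$ is $55$.

Since $d=34$, the ratio of $\disc c/\Res^5$ and $\Delta$ is a monomial in $u$. We compute orders at a general point of $u=0$. The small root of $B$ is $-u^2/b_1+O(u^4)$, and the value of $A$ there is $a_2u^4/b_1^2+O(u^5)$. So $\Res$ has order $4$. Substituting $t=u^{5/2}z$ in \eqref{equation: AB} gives
\[
u^{-10}F\longrightarrow(1+a_2z^2)^2-1\qquad(u\to0).
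\]
Thus the two small roots of $c$ are asymptotic to $\pm(-2/a_2)^{1/2}u^{5/2}$. The other roots remain simple by Lemma \ref{lemma: divisors}, so $\disc c$ has order $5$. Up to a constant we obtain
\[
\Delta=u^{15}\disc c/\Res^5,
\]
which has $\lambda$-weight $15+140-100=55$.

Hence $J\Delta^{2/3}$ has $\lambda$-weight $0$. By Step 2 it is constant.
\end{proof}

\begin{prop}
\label{proposition: submersion}
The period map to $\BB(H)$ extends to a submersion near every point of $W^{sm}$, and near a general point of each divisor of type \textup{(II)} or \textup{(III)}. Near a general point of a divisor of type \textup{(I)}, it does so on the triple cover branched along that divisor.
\end{prop}
\begin{proof}
By Proposition \ref{proposition: jacobian}, the local monodromy around $u=0$ has determinant $1$. It is therefore unipotent by Lemma \ref{lemma: local}(3), and trivial by Proposition \ref{proposition: cocompact}. So the period map is single valued near a general point of $u=0$. Being bounded, it extends holomorphically, with values in the open ball by the maximum principle. By Proposition \ref{proposition: bounded}, $P$ extends as well.

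In the other cases $P$ extends by Lemma \ref{lemma: local}, and its values are positive by Proposition \ref{proposition: bounded}. On a local slice transversal to the orbits, $\Omega$ is a volume form. Hence $\Phi=\Delta^{-2/3}\Omega$ does not vanish, after pulling back to the triple cover in case (I).
\end{proof}

\section{Main Theorem}
\label{section: main}
Let $\Gamma\subset\Gamma_0$ be the projective monodromy group of $H$ over $W^\circ$.

\begin{thm}
\label{theorem: main}
The group $\Gamma$ is a cocompact arithmetic lattice in $\PU(1,4)$, generated by complex reflections of order $3$. The period map is an open embedding
\[
\Prd\colon\calM\hookrightarrow\Gamma\bs\BB^4 .
\]
In particular, the compact ball quotient $\Gamma\bs\BB^4$ is birational to $\PP(2,2,3,4,5)$.
\end{thm}
\begin{proof}
By Theorem \ref{theorem: local}, the function field of $\calM$ is a finite extension of that of $Z$. Let $X\to Z$ be the normalization of $Z$ in this field. Since $W^s$ is normal, Proposition \ref{proposition: extension} gives a $G$-invariant morphism $\pi\colon W^s\to X$. Every point of $X$ is the limit of the image of a point of $W^\circ(\KK)$. So $\pi$ is surjective, by Proposition \ref{proposition: stable reduction}.

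\textbf{Step 1:} Bound the ramification of $X\to Z$.

Let $D\subset X$ be a prime divisor, with image $D'\subset Z$ and ramification index $e$. Let $e'$ be the ramification index of $\BB^4\to Z$ over $D'$. Since $D'$ is $\QQ$-Cartier, its preimage in $W^s$ is a hypersurface. As $\pi$ is surjective, some component $E$ of this hypersurface dominates $D$. The multiplicity $k$ of $E$ in the pull-back of $D'$ is divisible by $e$.

By Proposition \ref{proposition: submersion}, the map $W^s\to Z$ lifts near a general point of $E$ to a submersion to $\BB^4$, possibly after a triple cover branched along $E$. Thus $e'=k$ or $e'=3k$. In both cases $e$ divides $e'$.

\textbf{Step 2:} Show that $X$ is a ball quotient.

Let $\widetilde X$ be a component of the normalization of $X\times_Z\BB^4$. By Step 1, the finite map $\widetilde X\to\BB^4$ is unramified in codimension one. By purity it is unramified, hence an isomorphism. So $\BB^4\to Z$ factors through $X$. Since $X$ is normal, $X=\Gamma'\bs\BB^4$ for a subgroup $\Gamma'\subset\Gamma_0$ of finite index. Conjugating in $\Gamma_0$, we may assume that $\pi$ is induced by the period map.

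\textbf{Step 3:} Identify the group and conclude.

The morphism $\calM=G\bs W^{sm}\to X$ is birational by construction. It is quasi-finite by Proposition \ref{proposition: submersion}. By Zariski's main theorem it is an open embedding.

Let $X'\subset\pi(W^\circ)$ be a dense Zariski open set over which $\BB^4\to X$ is unramified. Its preimage in $\BB^4$ is connected, so $\pi_1(X')$ maps onto $\Gamma'$. The fibers of $W^\circ$ over $X'$ are $G$-orbits, hence connected. Therefore $\Gamma=\Gamma'$.

Finally, $W^\circ$ is the complement of a hypersurface in $\CC^7$, so its fundamental group is generated by meridians. Those of type (I) act by complex reflections of order $3$. The others act trivially, by Lemma \ref{lemma: local} and Proposition \ref{proposition: submersion}. The last assertion follows from Proposition \ref{proposition: moduli}.
\end{proof}

\section{The Commensurability Class of $\Gamma$}
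\label{section: class}
In this section we give an explicit model of $\Gamma$ up to commensurability, and compare it with the lattices of Deligne and Mostow.

\begin{prop}
\label{proposition: class}
Up to conjugacy, $\Gamma$ is commensurable with the projective unitary group over $\calO_K$ of the form
\[
h_0=\sqrt5\,|z_0|^2-|z_1|^2-|z_2|^2-|z_3|^2-|z_4|^2 .
\]
It is not commensurable with a conjugate of any Deligne--Mostow lattice.
\end{prop}
\begin{proof}
By Propositions \ref{proposition: signature} and \ref{proposition: cocompact}, we can scale $h$ by an element of $\QQ(\sqrt5)$ so that it has the same signatures as $h_0$. The ratio of the determinants is then totally positive. Since the rank is odd, scaling once more by this ratio makes the determinants agree modulo norms. By Landherr's theorem \cite[Chapter 10]{Sch85}, a Hermitian form over $K$ is determined by its rank, determinant and signatures. This proves the first assertion.

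The commensurability class of an arithmetic lattice determines its adjoint algebraic group, together with the totally real field of definition. For a Hermitian form of rank $5$ it therefore determines the CM field, which is the quadratic extension over which this group becomes an inner form. By Example \ref{example: DM}, the cocompact Deligne--Mostow lattices in $\PU(1,4)$ have CM fields $\QQ(\zeta_5)$ and $\QQ(\zeta_{12})$. Neither is isomorphic to $\QQ(\sqrt5,\sqrt{-3})$.
\end{proof}

\begin{rmk}
Like the ball quotient of \cite{ZZ}, our quotient is also related to $K3$ surfaces. Consider the rational quadratic form $\operatorname{Tr}_{K/\QQ}h_0$. Its first summand contains the isotropic plane $\QQ(\sqrt{-3})$. The rest consists of four copies of one negative definite form, and is isomorphic to $\langle-1\rangle^{16}$ by the four-square theorem. So the trace form is rationally isomorphic to $U^2\oplus E_8(-1)^2$, where $U$ now denotes the hyperbolic plane. By the surjectivity of the period map for $K3$ surfaces, the ball $\BB^4$ parametrizes elliptic $K3$ surfaces whose rational transcendental Hodge structure has an action of $K$. We do not know a geometric construction of these surfaces from the pair $(C,\eta)$.
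\end{rmk}

\end{document}
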